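\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\numberwithin{equation}{subsection}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}

\newcommand{\NN}{\mathbf{N}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\Aff}{\mathbf{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ac}{ac}
\DeclareMathOperator{\lt}{lt}
\DeclareMathOperator{\init}{in}

\title[Rationality by counting jets]{Rationality of motivic Poincar\'e series
and zeta functions by counting jets}
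\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over a field $k$ of characteristic $0$, Sebag proved that the motivic integrals
over a semi-algebraic family on a flat $k[[t]]$-variety have a rational
generating series. We give a short proof of this theorem, including its version
in the uncompleted Grothendieck ring. The proof counts jets one coordinate at a
time, by means of Taylor's formula and a valued form of Thom's lemma. It uses no
resolution of singularities, N\'eron model, change of variables formula or cell
decomposition theorem. The elimination of valued field quantifiers that it needs
is proved in the text.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Denef and Loeser \cite{DL} showed that the arc space of a variety over a field
$k$ of characteristic $0$ has a rational Poincar\'e series. They deduced this
from a theorem on motivic integrals with parameters. Sebag \cite{S2} extended
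both results to varieties over $k[[t]]$, which settled a conjecture of du Sautoy
and Loeser. His main theorem says that, for a semi-algebraic family $(A_\ell)$
and a simple function $\alpha$, the series
\[
\sum_{\ell\in\NN^r}\Big(\int_{A_\ell}\LL^{-\alpha(\cdot,\ell)}\,d\mu\Big)T^\ell
\]
is a polynomial divided by a product of factors $\LL^i-1$ and $1-\LL^{-a}T^b$.
It has a version for stable sets, in the uncompleted Grothendieck ring, and a
general version in the completion \cite[4.3.3 and 4.3.8]{S2}. We give a new proof
of both (Theorems \ref{stable} and \ref{general}). In the first, the factors
$\LL^i-1$ do not occur.

\subsection{}
The known proofs are of two kinds. Those of \cite{DL,S2} combine Pas's quantifier
elimination \cite{Pas} with Hironaka's theorem and the change of variables
formula; see also \cite[\S4]{Lo} for zeta functions. Over $k[[t]]$ they need weak
N\'eron resolutions, and for stable sets they need a reduction to ``bounded''
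families.

The proofs of the second kind descend from Denef's $p$-adic argument \cite{De} and
replace resolution by cell decomposition, as in Cluckers and Loeser
\cite[Theorem 14.4.1]{CL}. There one constructs cells with definable centres,
shows that the resulting integral is independent of the choices, and compares it
with the measure on arcs. The elements $\LL^i-1$ are inverted from the outset.
The theories of \cite{HK,SV} also rest on cell decomposition; see the survey
\cite{Cl}.

We keep from \cite{De} the idea of treating one variable at a time, and that of
replacing a set of jets by a tube in affine space. But we only count jets, so no
integral has to be constructed or transformed. The step that we believe to be new
is Proposition \ref{fibration}, with its proof.

\subsection{}
To count the jets of a set defined by leading terms of polynomials, one must
understand the sets on which these leading terms are constant. Resolution and
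cell decomposition do this by making the polynomials behave like monomials. We
add their derivatives to the list instead. The points at which a polynomial in
one variable and all its derivatives have prescribed nonzero leading terms form a
disc, if there are any, and its radius can be read from those terms (Lemma
\ref{thom}). The jets in a disc form an affine space, and no centre is needed to
see this.

The remaining obstacle is that infinitely many such discs accumulate at each zero
of a polynomial. Now a set of jets is the same thing as a set invariant under
$x\mapsto x+t^nu$. We therefore evaluate the polynomials at $x+t^nu$, with $u$
generic. They never vanish there and their orders are bounded, so every sum is
finite. The integrals, on singular varieties as on smooth ones, are then limits
of jet counts, and rationality passes to the limit (Lemma \ref{limit}).

\subsection{}
Section 2 recalls the motivic measure and three facts from its construction.
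Besides these, we use Hensel's lemma, Chevalley's theorem and the classical
results on Presburger sets. No result of \cite{S2} is used. Section 3 treats
semi-algebraic sets. Pas obtained his elimination theorem from cell
decomposition, so we include a direct proof of the case that we need. Section 4
proves the main theorems, and Section 5 applies them to zeta functions.

Lemma \ref{thom} is modelled on Thom's lemma in real geometry \cite[\S2.5]{BCR}.
Successive derivatives play related roles over $p$-adic fields in \cite{De,SvdD},
and over real closed valued fields in \cite{AL}. The proof of Theorem \ref{qe} is
an adaptation of the method of Cohen and H\"ormander \cite{Co},
\cite[\S1.4]{BCR}. It uses the known fact that leading terms can cancel only near
a root of a derivative, for which see Flenner \cite[\S3.1]{Fl}.

\section{Motivic integration}

Throughout, $k$ has characteristic $0$ and $R=k[[t]]$. An $R$-variety is a reduced
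separated $R$-scheme of finite type. We fix an algebraically closed field
$F\supset k$ of infinite transcendence degree, and put $\cO=F[[t]]$ and
$K=F((t))$.

\subsection{The Greenberg functor}
An $R$-variety $X$ has Greenberg schemes and truncation maps
$\pi_n:\Gr(X)\to\Gr_n(X)$, given on $F$-points by $X(\cO)\to X(\cO/t^{n+1})$. The
residue fields of $\Gr(X)$ are countably generated over $k$, and those of
$\Gr_n(X)$ are finitely generated. Hence a subset of one of these schemes is
determined by its $F$-points, and taking $F$-points commutes with images under
$\pi_n$. We identify each subset with its set of $F$-points. ``Constructible''
always means constructible over $k$.

\subsection{The Grothendieck rings}\label{rings}
Put $\LL=[\Aff^1_k]$ and $\cM=K_0(\mathrm{Var}_k)[\LL^{-1}]$. Let $\widehat{\cM}$
be the separated completion for the dimension filtration, with its ultrametric
norm, and let $\overline{\cM}$ be the image of $\cM$ in it. Put
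\[
\cM'=\overline{\cM}\big[(\LL^i-1)^{-1}:i\ge1\big]\subset\widehat{\cM}.
\]
Let $\Lambda$ be $\cM$ or $\cM'$. A series in $T=(T_1,\dots,T_r)$ is
\emph{rational over $\Lambda$} if it lies in the ring generated by $\Lambda[T]$
and the series
\[
(1-\LL^{-a}T^b)^{-1},\qquad a\in\NN,\quad b\in\NN^r\setminus\{0\}.
\]

We write $C\simeq C'$ if the constructible sets $C$ and $C'$ are piecewise
isomorphic over $k$. They then have the same class and the same dimension. This
holds whenever a polynomial map over $k$ induces a bijection $C\to C'$. Indeed,
such a map is bijective on scheme points, and its residue extensions are purely
inseparable, hence trivial. One spreads out from a generic point and concludes by
Noetherian induction.

\subsection{The motivic measure and integral}\label{measure}
Let $X$ be flat of pure relative dimension $d$, and let $X_{\mathrm{sing}}$ be the
locus where it is not smooth over $R$. A \emph{cylinder} is a set $\pi_n^{-1}(C)$
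with $C$ constructible. A cylinder $A$ is \emph{stable} if
$\pi_{n+1}(A)\to\pi_n(A)$ is a piecewise trivial fibration with fibre $\Aff^d_k$
for all large $n$. In that case
\[
\tilde\mu(A)=[\pi_n(A)]\,\LL^{-(n+1)d}\in\cM
\]
is independent of $n$ for $n$ large.

The motivic measure $\mu$, with values in $\widehat{\cM}$, extends the image of
$\tilde\mu$ to the Boolean algebra of measurable sets. This algebra contains the
cylinders, and every set that agrees with some cylinder outside a cylinder of
arbitrarily small measure. The measure is additive and compatible with restriction
to open subvarieties, and $A\subset B$ implies
$\lVert\mu(A)\rVert\le\lVert\mu(B)\rVert\le1$.

We use the following facts from its construction \cite[\S4]{S1}; see also
\cite[\S3]{LS} and \cite{CNS}.
\begin{enumerate}
\item[(M1)] For all $n$, $\dim\pi_n(\Gr(X))\le(n+1)d$.
\item[(M2)] A cylinder disjoint from $\Gr(X_{\mathrm{sing}})$ is stable.
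\item[(M3)] If $X$ is affine and the regular function $g$ is not a zero divisor,
then $\mu(\{x:\ord g(x)>e\})\to0$ as $e\to\infty$.
\end{enumerate}
Their proofs rest on Hensel's lemma and Greenberg's approximation theorem. They do
not involve resolution, and work in every residue characteristic.

For a function $\alpha:A\to\NN$ with measurable fibres one puts
\[
\int_A\LL^{-\alpha}\,d\mu=\sum_{i\ge0}\mu(\alpha^{-1}(i))\,\LL^{-i}
\in\widehat{\cM}.
\]
This sum always converges. If the fibres are stable and all but finitely many are
empty, the same formula defines $\int_A\LL^{-\alpha}\,d\tilde\mu\in\cM$.

\section{Semi-algebraic sets and families}

\subsection{The semi-algebraic conditions}
A \emph{Presburger set} is a subset of $\ZZ^r$ defined by a Boolean combination of
inequalities and congruences between integral affine forms. A subset of
$F^q\times\ZZ^r$ is \emph{elementary} if it is a finite union of products of a
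constructible set and a Presburger set. A map is called Presburger, or elementary,
if its graph is. By the theorems of Chevalley and Presburger, coordinate
projections preserve constructible sets and Presburger sets. So elementary sets are
closed under Boolean operations and under quantifiers over $F$ and $\ZZ$.

The \emph{leading term} of $a\in K^\times$ is its lowest monomial
$\lt a=\ac(a)\,t^{\ord a}$, which we view as the point $(\ac a,\ord a)$ of
$F\times\ZZ$. We put $\lt0=0$, viewed as $(0,0)$. For a finite family $\cF$ of
polynomials, write $\lt\cF(x)=(\lt f(x))_{f\in\cF}$. A subset of
$K^N\times F^q\times\ZZ^r$ is \emph{semi-algebraic} if it has the form
\[
\{(x,\xi,\ell):(\lt\cF(x),\xi,\ell)\in E\},
\]
with $\cF\subset k((t))[x]$ finite and $E$ elementary. We say that $\cF$
\emph{describes} the set. We may always enlarge $\cF$, or take it in
$R[x]\setminus\{0\}$. Semi-algebraic sets are closed under Boolean operations and
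under quantifiers over $F$ and $\ZZ$.

The semi-algebraic conditions of \cite{S2} are the Boolean combinations of
\[
\ord f_1\ge\ord f_2+\lambda(\ell),\qquad
\ord f_1\equiv\lambda(\ell)\bmod c,\qquad
g(\ac f_1,\dots,\ac f_s)=0,
\]
where $f_i\in R[x]$, $g$ is a polynomial over $k$, and $\lambda$ is an integral
polynomial, understood to have degree at most $1$ as in \cite{DL}. All of them
define semi-algebraic sets in our sense.

A family of sets indexed by $\NN^r$ is called semi-algebraic, or elementary, if its
total space is. A set $A\subset\cO^N\times F^q$ has \emph{level $n$} if it is
invariant under translation by $t^n\cO^N$. For $\nu\ge n$ we then write $A/t^\nu$
for its image in $(\cO/t^\nu)^N\times F^q=F^{\nu N+q}$.

\begin{lem}\label{constructible}
If $A$ is semi-algebraic of level $n$ and $\nu\ge n$, then $A/t^\nu$ is
constructible.
\end{lem}

\begin{proof}
Substitute $x_i=\sum_{j<\nu}a_{ij}t^j$ in a polynomial $f\in R[x]$. This gives
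$\sum_jc_j(a)t^j$ with $c_j\in k[a]$, and finitely many of the $c_j$ generate the
ideal of all of them. So $F^{\nu N}$ has a finite constructible partition on whose
pieces $\ord f$ is constant and $\ac f$ is a polynomial over $k$. Apply this to the
polynomials that describe $A$.
\end{proof}

\subsection{The initial forms}
Let $f\in K[x_1,\dots,x_N]$ be nonzero, $a\in K^N$ and $e\in\ZZ$. There is a unique
pair $(m,p)$, with $m\in\ZZ$ and $0\ne p\in F[u_1,\dots,u_N]$, such that
\[
f(a+t^eu)\in t^m\big(p(u)+t\,\cO[u]\big).
\]
We call it the \emph{initial form} of $f$ at $(a,e)$, and identify $p$ with its
vector of coefficients. By Taylor's formula,
\[
m=\min_\beta\big(\ord\partial^\beta f(a)+e|\beta|\big),\qquad
p=\sum_\beta\ac\big(\partial^\beta f(a)\big)\frac{u^\beta}{\beta!},
\]
where the sum is over the $\beta$ that attain the minimum. Three properties are
immediate.
\begin{enumerate}
\item[(I1)] The pair $(m,p)$ is an elementary function of $e$ and of the
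$\lt\partial^\beta f(a)$.
\item[(I2)] If $u\in\cO^N$ has residue $\bar u$ and $p(\bar u)\ne0$, then
$\lt f(a+t^eu)=p(\bar u)t^m$. No other pair satisfies this equality for all $u$ in
a dense open subset of $F^N$.
\item[(I3)] The pair $(m,p)$ depends only on $a$ modulo $t^{e+1}\cO^N$.
\end{enumerate}

\subsection{The elimination of quantifiers}

\begin{thm}[Pas]\label{qe}
Semi-algebraic sets are closed under quantifiers over $K$.
\end{thm}

\begin{proof}
Let $\cF$ be a finite family of polynomials in $(x,y)$, where $y$ is a single
variable. It suffices to show that
\[
S(\cF)=\{(x,\lt\cF(x,y)):x\in K^N,\ y\in K\}
\]
is semi-algebraic, and for this we may enlarge $\cF$. By Noetherian induction, it
is enough to treat the $x$ in some dense open subset of a given integral closed
subscheme $V$ of $\Aff^N_{k((t))}$.

View $\cF$ as a set of polynomials in $y$ over the function field of $V$. Add $y$
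to it. Close it under derivation, and under taking the remainder of $f$ by $g$ when
$1\le\deg g\le\deg f$. Then discard $0$. The set stays finite, because each output
has smaller degree than its inputs. Replace $V$ by a principal open subset on which
all nonzero coefficients are units. Degrees, derivatives and remainders now
specialize at each $x\in V(K)$.

List $\cF$ by increasing degree, with $y$ just after the constants. We prove the
assertion over $V$ for each initial segment $\cG$ that contains $y$. It is clear
for the shortest one, since $\lt$ respects quotients. Suppose that it holds for
$\cG$, and let $f$ be the next polynomial. All proper derivatives of the members of
$\cG\cup\{f\}$ lie in $\cG\cup\{0\}$. Fix $x\in V(K)$, and let $\Sigma\subset K$ be
the set of roots of members of $\cG$. It is finite and contains $0$.

\smallskip
(a) \emph{The values on $\Sigma$.} The tuples $\sigma=\lt\cG(c)$ with $c\in\Sigma$
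are the elements of the fibre $S(\cG)_x$ that have a zero entry. If $g\in\cG$
vanishes at $c$, then $f$ agrees at $c$ with its remainder by $g$, which lies in
$\cG\cup\{0\}$. So $\lt f(c)$ is an elementary function of $\sigma$. By (I1), the
initial form $(m_g,p_g)$ at $(c,e)$ of each $g\in\cG\cup\{f\}$ is an elementary
function of $(\sigma,e)$.

\smallskip
(b) \emph{A covering of $K\setminus\Sigma$.} Call
$(c,e,\xi)\in\Sigma\times\ZZ\times F$ \emph{good} if $p_g(\xi)\ne0$ for all
$g\in\cG$. The discs $\Delta=c+t^e(\xi+t\cO)$ attached to good triples cover
$K\setminus\Sigma$. Indeed, given $y\notin\Sigma$, take $c\in\Sigma$ nearest to $y$
and write $\lt(y-c)=\xi t^e$. If $\xi$ were a root of some $p_g$, of multiplicity
$j$, it would be a simple root of $p_g^{(j-1)}$. By Hensel's lemma,
$g^{(j-1)}\in\cG$ would have a root in $\Delta$, and this root would be nearer to
$y$ than $c$ is.

\smallskip
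(c) \emph{The values on the disc of a good triple.} By (I2), $\lt g$ equals
$p_g(\xi)t^{m_g}$ on $\Delta$ for every $g\in\cG$. The same holds for $f$ if
$p_f(\xi)\ne0$. If $p_f(\xi)=0$, then $p_f$ is not constant, so $p_f'=p_{f'}$, which
does not vanish at $\xi$. Hensel's lemma then gives $f(\Delta)=t^{m_f+1}\cO$. In
both cases, the set of values of $\lt(\cG\cup\{f\})$ on $\Delta$ is given by an
elementary condition in $(\sigma,e,\xi)$.

\smallskip
By (a), (b) and (c), there is an elementary set $E$, independent of $x$, such that
\[
S(\cG\cup\{f\})_x=\{\tau:(\sigma,\tau)\in E\text{ for some }\sigma\in S(\cG)_x\}.
\]
Hence $S(\cG\cup\{f\})$ is semi-algebraic over $V$.
\end{proof}

\subsection{The semi-algebraic families of a variety}\label{families}
Let $X$ be an $R$-variety. A family $(A_\ell)_{\ell\in\NN^r}$ of subsets of $\Gr(X)$
is \emph{semi-algebraic} if $X$ has a finite cover by affine open sets $X_j$, each
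embedded as a closed subscheme of an affine space over $R$, such that the families
$(A_\ell\cap X_j(\cO))$ are semi-algebraic. The condition persists if one changes
the embeddings or refines the cover. A function
$\alpha:\Gr(X)\times\NN^r\to\NN$ is \emph{simple} if the sets
$\{x:\alpha(x,\ell)=i\}$ form a semi-algebraic family indexed by $(\ell,i)$.

The sets $W_j=X_j(\cO)\setminus\bigcup_{i<j}X_i(\cO)$ partition $\Gr(X)$ and have
disjoint images under every $\pi_n$. Each $W_j$ is cut out in $X_j(\cO)$ by finitely
many conditions $\ord g\ge1$. By additivity, the rationality statements below
therefore reduce to the case where $X$ is closed in $\Aff^N_R$.

In that case the tubes $A_\ell+t^{n+1}\cO^N$ form a semi-algebraic family indexed by
$(\ell,n)$, by Theorem \ref{qe}. The tube has level $n+1$, and its image modulo
$t^{n+1}$ is $\pi_n(A_\ell)$. In particular $\pi_n(A_\ell)$ is constructible, by
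Lemma \ref{constructible}.

\section{Rationality of the motivic Poincar\'e series}

\subsection{A valued form of Thom's lemma}

\begin{lem}\label{thom}
Let $f\in K[y]$ have degree $\delta\ge0$, and let $a\in K$ be a root of none of
$f,f',\dots,f^{(\delta)}$. For $h\in K$, the following are equivalent:
\begin{enumerate}
\item[\textup{(i)}] $\lt f^{(i)}(a+h)=\lt f^{(i)}(a)$ for $0\le i<\delta$;
\item[\textup{(ii)}] $\ord h>\ord f^{(i)}(a)-\ord f^{(i+1)}(a)$ for $0\le i<\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume $\delta\ge1$ and $h\ne0$. Each condition contains the corresponding
condition for $f'$, so by induction on $\delta$ we may assume that both hold for
$f'$. Then $\ord(f^{(i)}(a)h^i/i!)$ increases strictly for $1\le i\le\delta$, and
Taylor's formula gives
\[
\ord\big(f(a+h)-f(a)\big)=\ord f'(a)+\ord h.
\]
For $i=0$, both (i) and (ii) say that this number exceeds $\ord f(a)$.
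\end{proof}

\subsection{A fibration result for semi-algebraic families}

\begin{prop}\label{fibration}
Let $(A_\ell)_{\ell\in\NN^r}$ be a semi-algebraic family of subsets of
$\cO^N\times F^q$. Suppose that $A_\ell$ has level $n=n(\ell)$, where $n$ is an
affine function with coefficients in $\NN$. Then there are an elementary family
$(C_{\ell,m})_{(\ell,m)\in\NN^r\times\NN^s}$ of constructible sets and a Presburger
function $\rho:\NN^s\to\ZZ$ such that, for all $\ell$ and all $\nu\ge n+N$,
\[
A_\ell/t^\nu\simeq\bigsqcup_m C_{\ell,m}\times F^{\nu N-\rho(m)}.
\]
The union is over the $m$ with $C_{\ell,m}\ne\emptyset$, and for each $\ell$ these
are finite in number.
\end{prop}

\begin{proof}
We use induction on $N$. If $N=0$ the family is elementary, and we take $s=0$ and
$\rho=0$. Let $N\ge1$, and write $x=(x',y)$ and $\partial=\partial/\partial y$.
Choose a finite set $\cF\subset R[x]\setminus\{0\}$ which describes the family,
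contains $y$, and satisfies $\partial\cF\subset\cF\cup\{0\}$.

Let $\init(x)=(m,p)=(m_f,p_f)_{f\in\cF}$ be the list of the initial forms at
$(x,n)$. If $x\in\cO^N$, then $0\le m_f\le\ord\gamma+n\deg f$, where $\gamma$ is any
nonzero coefficient of top total degree in $f$. So only finitely many $m$ occur for
each $\ell$. Put
\begin{align*}
A_{\ell,m}&=\{(x,\xi)\in A_\ell:\init(x)=(m,p)\text{ for some }p\},\\
B_{\ell,m}&=\{(x',\xi,p):(x',y,\xi)\in A_\ell\text{ and }\init(x',y)=(m,p)
\text{ for some }y\}.
\end{align*}
These are semi-algebraic families, by (I1) and Theorem \ref{qe}. Their members have
level $n+1$, by (I3).

\smallskip
\emph{We claim that each fibre of the surjection $A_{\ell,m}\to B_{\ell,m}$, viewed
as a set of values of $y$, is a coset of $t^{\rho_1}\cO$, where}
\[
\rho_1=\rho_1(m)=1+\max\{m_f-m_{\partial f}:f\in\cF,\ \partial f\ne0\}.
\]
Let $a$ lie in the fibre over $(x',\xi,p)$. Taking $f=y$ shows that $\rho_1\ge1$.
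Let $\Omega\subset F^N$ be the dense open set on which no $p_f$ vanishes. For
$u\in\Omega$, consider the following condition on $y$:
\begin{equation}\label{same}
\lt f\big((x',y)+t^nu\big)=\lt f\big((x',a)+t^nu\big)\qquad
\text{for all }f\in\cF.
\end{equation}
By (I2), the right-hand side is $p_f(u)t^{m_f}\ne0$, and $\init(x',y)=(m,p)$ if and
only if \eqref{same} holds for every $u\in\Omega$. Apply Lemma \ref{thom} to the
polynomials $y\mapsto f((x',y)+t^nu)$. It shows that, whatever $u\in\Omega$ is,
\eqref{same} is equivalent to $\ord(y-a)\ge\rho_1$.

Moreover, \eqref{same} implies $(x',y,\xi)\in A_\ell$. Indeed,
$((x',a)+t^nu,\xi)$ lies in $A_\ell$, which has level $n$. So does
$((x',y)+t^nu,\xi)$, because $\cF$ describes $A_\ell$, and we translate back by
$t^nu$. This proves the claim. Since $A_{\ell,m}$ has level $n+1$, we also get
$\rho_1\le n+1\le\nu$.

\smallskip
Write $y=\sum_jy_jt^j$. In a coset of $t^{\rho_1}\cO$, the $y_j$ with $j<\rho_1$ are
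fixed and the others are free. So, if $A_{\ell,m}$ is not empty, the map
\begin{align*}
A_{\ell,m}/t^\nu&\longrightarrow(B_{\ell,m}/t^\nu)\times F^{\nu-\rho_1},\\
(x',y,\xi)&\longmapsto\big((x',\xi,p),(y_{\rho_1},\dots,y_{\nu-1})\big)
\end{align*}
is a bijection between constructible sets. It is polynomial over $k$, because $p_f$
is the coefficient of $t^{m_f}$ in $f(x+t^nu)$, where we may represent $x$ by
polynomials in $t$ of degree less than $\nu$. By \S\ref{rings},
\[
A_\ell/t^\nu\simeq\bigsqcup_m\,(B_{\ell,m}/t^\nu)\times F^{\nu-\rho_1(m)}.
\]
As $\nu\ge(n+1)+(N-1)$, we can apply the induction hypothesis to the family
$(B_{\ell,m})$. Adding $\rho_1$ to the function that it provides gives $\rho$.
\end{proof}

\subsection{Two lemmas on rational series}
The first lemma is standard; compare \cite[Lemma 5.2]{DL}.

\begin{lem}\label{presburger}
Let $P\subset\NN^r\times\NN^s$ be a Presburger set with finite fibres over $\NN^r$,
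and let $a:P\to\NN$ be a Presburger function. Then
$\sum_{(\ell,m)\in P}\LL^{-a(\ell,m)}T^\ell$ is rational over $\cM$.
\end{lem}

\begin{proof}
Every Presburger subset of $\NN^q$ is a finite disjoint union of sets
$v_0+\NN v_1+\dots+\NN v_j$, where $v_i\in\NN^q$ and $v_1,\dots,v_j$ are linearly
independent \cite{GS,ES}. Apply this to the graph of $a$. The fibres of $P$ are
finite, so each of $v_1,\dots,v_j$ has a nonzero component in $\NN^r$. Each piece
thus contributes a monomial times a product of geometric series of the permitted
form.
\end{proof}

\begin{lem}\label{limit}
Let $\sum_{\ell\in\NN^r,\,n\in\NN}c_{\ell,n}T^\ell U^n$ be rational over $\cM$.
\begin{enumerate}
\item If each sequence $(c_{\ell,n})_n$ is eventually equal to some $c_\ell\in\cM$,
then $\sum c_\ell T^\ell$ is rational over $\cM$.
\item If each sequence $(c_{\ell,n})_n$ converges to some $c_\ell$ in
$\widehat{\cM}$, then $\sum c_\ell T^\ell$ is rational over $\cM'$.
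\end{enumerate}
\end{lem}

\begin{proof}
In case (1), put $\cS=\cM[U]$. In case (2), let $\cS\subset\overline{\cM}[[U]]$ be
the ring of series whose coefficients tend to $0$. In both cases, evaluation at
$U=1$ is a ring homomorphism on $\cS$, and
\[
H=(1-U)\sum c_{\ell,n}T^\ell U^n\in\cS[[T]],\qquad H(T,1)=\sum c_\ell T^\ell.
\]
Write a denominator of $H$ as $Q(U)D(T,U)$, where $Q$ collects the factors that do
not involve $T$. Then $QDH$ is a polynomial and $Q$ is invertible as a power series
in $U$, so $DH\in\cS[T]$. Setting $U=1$ shows that $D(T,1)\sum c_\ell T^\ell$ is a
polynomial. Since $D(T,1)$ is a permitted denominator, this proves (1).

For (2), it remains to show that $h(1)\in\cM'$ for each coefficient $h\in\cS$ of
$DH$. Write $Q=Q_0Q_1$, where $Q_0$ collects the factors of the form $1-U^b$. If
$g\in\cS$ and $(1-U^b)g$ is a polynomial, then the coefficients of $g$ are
eventually periodic and tend to $0$, so $g$ is a polynomial. Now $Q_0Q_1h$ is a
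polynomial. Removing the factors of $Q_0$ one by one gives
$Q_1h\in\overline{\cM}[U]$. Hence $Q_1(1)h(1)\in\overline{\cM}$, and $Q_1(1)$ is a
product of elements $1-\LL^{-a}$ with $a\ge1$, which are units of $\cM'$.
\end{proof}

\subsection{The results}

\begin{prop}\label{jets}
Let $X$ be an $R$-variety, and let $d\in\NN$ satisfy $\dim\pi_n(\Gr(X))\le(n+1)d$
for all $n$. Let $(A_{\ell,i})_{(\ell,i)\in\NN^r\times\NN}$ be a semi-algebraic
family of subsets of $\Gr(X)$, and put
\[
c_{\ell,n}=\sum_{i=0}^n[\pi_n(A_{\ell,i})]\,\LL^{-(n+1)d-i}.
\]
Then $\sum c_{\ell,n}T^\ell U^n$ is rational over $\cM$.
\end{prop}

\begin{proof}
By \S\ref{families} we may assume that $X$ is closed in $\Aff^N_R$. Apply
Proposition \ref{fibration} to the tubes $A_{\ell,i}+t^{n+1}\cO^N$, with
$\nu=n+1+N$. We obtain
\[
\pi_n(A_{\ell,i})\times F^{N^2}\simeq
\bigsqcup_mC_{\ell,i,n,m}\times F^{N^2+b},\qquad b=(n+1)N-\rho(m).
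\]
Comparing dimensions gives $b\le(n+1)d$ whenever $C_{\ell,i,n,m}\ne\emptyset$. So
$a=(n+1)d-b+i$ is then nonnegative, and
\[
c_{\ell,n}=\sum_{i\le n}\sum_m[C_{\ell,i,n,m}]\,\LL^{-a},
\]
with finitely many nonempty sets in the sum. An elementary family has only finitely
many distinct members, and each occurs on a Presburger set of indices. Apply Lemma
\ref{presburger} once for each nonempty member, with parameters $(\ell,n)$ and
summation variables $(i,m)$.
\end{proof}

\begin{cor}\label{poincare}
Let $X$ be an $R$-variety and $A\subset\Gr(X)$ a semi-algebraic set, for instance
$\Gr(X)$ itself. Then $\sum_n[\pi_n(A)]T^n$ lies in the ring generated by $\cM[T]$
and the series $(1-\LL^{-a}T^b)^{-1}$ with $a\in\ZZ$ and $b\ge1$.
\end{cor}

\begin{proof}
Let $d$ bound the dimensions of the ambient spaces of a finite affine cover of $X$.
Apply Proposition \ref{jets} with $r=0$, $A_0=A$ and $A_i=\emptyset$ for $i>0$, and
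substitute $U=\LL^dT$.
\end{proof}

Negative values of $a$ must be allowed here, although \cite[4.3.5]{S2} writes
$a\in\NN$: the affine line has Poincar\'e series $\LL/(1-\LL T)$.

In the two theorems below, $X$ is a flat $R$-variety of pure relative dimension $d$,
$(A_\ell)_{\ell\in\NN^r}$ is a semi-algebraic family of subsets of $\Gr(X)$, and
$\alpha:\Gr(X)\times\NN^r\to\NN$ is a simple function. We put
\[
A_{\ell,i}=\{x\in A_\ell:\alpha(x,\ell)=i\}.
\]

\begin{thm}\label{stable}
Suppose that, for each $\ell$, the sets $A_{\ell,i}$ are stable and all but finitely
many are empty. Then the series
\[
\sum_{\ell\in\NN^r}\Big(\int_{A_\ell}\LL^{-\alpha(\cdot,\ell)}\,d\tilde\mu\Big)
T^\ell\in\cM[[T]]
\]
is rational over $\cM$.
\end{thm}

\begin{proof}
Proposition \ref{jets} applies, by (M1). For fixed $\ell$ and large $n$, the element
$c_{\ell,n}$ equals the integral, by the definition of $\tilde\mu$. Apply Lemma
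\ref{limit}(1).
\end{proof}

\begin{rem}
The finiteness hypothesis is what makes the integrals elements of $\cM$. It is
implicit in \cite[4.3.3]{S2}, whose proof takes $A_\ell$ to be a cylinder and
obtains finiteness by compactness. Without it, Theorem \ref{stable} still applies to
the family $(A_{\ell,i})$ and the zero function, so
$\sum\tilde\mu(A_{\ell,i})T^\ell U^i$ is rational over $\cM$. Substituting
$U=\LL^{-1}$ in this fraction gives the series of integrals, as a rational series
over the localization of $\cM$ at the elements $\LL^j-1$, $j\ge1$.
\end{rem}

\begin{thm}\label{general}
Without any stability or finiteness hypothesis, the series
\[
\sum_{\ell\in\NN^r}\Big(\int_{A_\ell}\LL^{-\alpha(\cdot,\ell)}\,d\mu\Big)T^\ell
\in\widehat{\cM}[[T]]
\]
is defined and is rational over $\cM'$. That is, it lies in the ring generated by
$\overline{\cM}[T]$, the $(\LL^i-1)^{-1}$ with $i\ge1$, and the
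$(1-\LL^{-a}T^b)^{-1}$ with $a\in\NN$ and $b\in\NN^r\setminus\{0\}$.
\end{thm}

\begin{proof}
By \S\ref{families} we may assume that $X$ is affine, with ring $B$, and that a
finite set $\cF\subset B$ describes the family $(A_{\ell,i})$ inside $X(\cO)$.

Since $B$ is reduced and Noetherian, its total ring of fractions is a product of
fields, and there every $f$ is a multiple of $f^2$. Since $X$ is also flat and $k$
has characteristic $0$, the set $X_{\mathrm{sing}}$ contains no generic point of
$X$, so its ideal contains an element that is not a zero divisor. Multiplying this
element by a common denominator, we find $g\in B$, not a zero divisor, which
vanishes on $X_{\mathrm{sing}}$ and satisfies
\[
gf\in f^2B\qquad\text{for all }f\in\cF.
\]
Let $G_e$ be the cylinder $\{x:\ord g(x)\le e\}$. For $x\in G_e$ and $f\in\cF$, the
relation above shows that $f(x)=0$ or $\ord f(x)\le e$. So on $G_e$ the tuple
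$\lt\cF(x)$ depends only on $\pi_e(x)$. Thus $A_{\ell,i}\cap G_e$ is a union of
fibres of $\pi_e$. Its image is constructible by \S\ref{families}, so it is a
cylinder, and it is stable by (M2). By (M3), it follows that $A_{\ell,i}$ is
measurable.

Apply Theorem \ref{stable} to the sets $\{x\in A_\ell\cap G_e:\alpha(x,\ell)\le e\}$,
indexed by $(\ell,e)$. It shows that the elements
\[
c_{\ell,e}=\sum_{i\le e}\tilde\mu(A_{\ell,i}\cap G_e)\,\LL^{-i}
\]
have a generating series which is rational over $\cM$. Moreover,
\[
\Big\lVert\int_{A_\ell}\LL^{-\alpha(\cdot,\ell)}\,d\mu-c_{\ell,e}\Big\rVert
\le\max\big(\lVert\LL^{-e-1}\rVert,\ \lVert\mu(\Gr(X)\setminus G_e)\rVert\big),
\]
and this tends to $0$ by (M3). Lemma \ref{limit}(2) completes the proof.
\end{proof}

\section{Rationality of the motivic Igusa zeta functions}

\subsection{The zeta function of a family of functions}
Let $X$ be a flat $R$-variety of pure relative dimension $d$, and let
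$f_1,\dots,f_r$ be regular functions on $X$. Let $W$ be a constructible subset of the
special fibre, such as the whole fibre or a rational point. Put
\[
A_\ell=\{x\in\Gr(X):\pi_0(x)\in W,\ \ord f_j(x)=\ell_j\text{ for }1\le j\le r\}.
\]

\begin{cor}
The zeta function $\sum_\ell\mu(A_\ell)T^\ell$ is rational over $\cM'$. If $X$ is
smooth over $R$, then $\sum_\ell\tilde\mu(A_\ell)T^\ell$ is rational over $\cM$.
\end{cor}

\begin{proof}
The residue of an element of $\cO$ is an elementary function of its leading term, so
$(A_\ell)$ is a semi-algebraic family. Its members are cylinders, and by (M2) they
are stable if $X$ is smooth. Apply Theorems \ref{general} and \ref{stable} with
$\alpha=0$.
\end{proof}

\begin{rem}
A resolution also gives explicit formulas for zeta functions and volumes, and hence
finer information on their denominators; see \cite[\S4]{Lo} and \cite[\S5]{S2}. The
present method does not recover these formulas.
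\end{rem}

\end{document}
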